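# The degrees in which the Hasse norm principle always holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $n$ such that the Hasse norm principle holds for every extension of number fields of degree $n$. They are the squarefree integers with no divisor in three explicit families. The first composite examples are $22$, $34$ and $35$. The same integers are those for which the focal subgroup theorem holds for every subgroup of index $n$ in every finite group.

## 1. Introduction

A finite extension $K/k$ of global fields satisfies the *Hasse norm principle* if every element of $k^\times$ that is a norm everywhere locally is a norm from $K$. In which degrees can the principle fail? Oki records this as an open problem in [O1, §1, (∗)]. The following was known.

- The principle always holds in prime degree (Bartels [Ba]).
- It fails for suitable abelian extensions in every degree that is not squarefree (see [O1, §1]).
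- It can fail in the squarefree degrees $6,10,14,15$ ([DP], [HKY]), $30,70,210$ ([MN]) and $110$ ([HKY2]).
- It can fail in every squarefree degree divisible by $p\ell$, where $p,\ell$ are primes and $2<\ell\mid p^2-1$ (Oki [O1], [O2]). Oki also determined the $p$-part of the obstruction when $p$ divides the degree exactly once and the Galois group has a normal Sylow $p$-subgroup.

To our knowledge, the principle had not been proved for all extensions of any composite degree. We solve the problem with the base field allowed to vary.

Call an integer **critical** if it has one of the following forms:

- **(C1)** $p^2$, with $p$ prime;
- **(C2)** $p\ell$, with $p,\ell$ prime and $2<\ell\mid p^2-1$;
- **(C3)** $q+1$, with $q\equiv1\pmod 4$ a prime power;
- **(C4)** $64^a+1$, with $a\ge1$.

For finite groups $H\le G$, the focal subgroup $\mathrm{Foc}_G(H)$ is generated by the elements $x^{-1}y$, where $x,y\in H$ are conjugate in $G$.

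**Theorem 1.1.** *For $n\ge1$ the following are equivalent.*

(a) *$n$ has no critical divisor.*

(b) *The Hasse norm principle holds for every extension of number fields of degree $n$.*

(c) *For every field $k$ and every separable extension $K/k$ of degree $n$, we have $H^1(k,\mathrm{Pic}\,\overline X)=0$, where $X$ is a smooth compactification of the norm one torus $R^{(1)}_{K/k}\mathbb G_m$.*

(d) *$H\cap[G,G]=\mathrm{Foc}_G(H)$ for every finite group $G$ and every subgroup $H$ of index $n$.*

By (c), in these degrees every separable extension of global fields satisfies the norm principle, and its norm one torus has weak approximation.

**Corollary 1.2.** *Call $n$ good if it satisfies these conditions.*

1. *For a prime $p$, the number $2p$ is good if and only if $2p-1$ is not a prime power.*
2. *For odd primes $\ell<p$, the number $p\ell$ is good if and only if $p\not\equiv\pm1\pmod\ell$ and $p\ell$ is not of the form $64^a+1$.*
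3. *The good composite numbers up to $100$ are $22,34,35,46,58,77,85,86,94$.*
4. *There are good numbers with any prescribed number of prime factors.*

The first three statements follow directly from (a). For the last, start with $n=7$ and repeatedly multiply $n$ by a prime $p>n^2$ with $p\equiv2\pmod n$ and $p\equiv3\pmod4$. No prime congruent to $3$ modulo $4$ divides $64^a+1$.

The main new result is that (a) implies (b) for composite $n$. The infinite families (C3) and (C4) are also new. They give failures in degrees such as $26,38,62$ and $65$, which the results above do not cover. We do not claim that these two families can be realized over a prescribed base field, which is a question of inverse Galois theory.

**Method.** Hoshi, Kanai and Yamasaki [HKY], building on [DP] and [Dr], pass to a central extension of the Galois group, where the obstruction becomes a quotient of $(H\cap[G,G])/\mathrm{Foc}_G(H)$. They then examine the transitive groups of small degree by computer. We use the same reduction and replace the enumeration by an induction that works in all degrees. The classification of finite simple groups enters through the theorem of Li and Seress [LS]. Standard facts on simple groups can be found in [At] and [GLS].

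## 2. Stable characters

All groups are finite. A *character* is a homomorphism to $\mathbb Q/\mathbb Z$, and a *$p$-character* is one of $p$-power order. An element is *real* if it is conjugate to its inverse.

Let $\chi$ be a character of $H\le G$. For $\alpha=gH\in G/H$, define a character of the stabilizer $G_\alpha$ by $\chi_\alpha(x)=\chi(g^{-1}xg)$. For $N\trianglelefteq G$, call $\chi$ **stable on $N$** if $\chi_\alpha(x)=\chi_\beta(x)$ whenever $x\in N$ fixes $\alpha$ and $\beta$. *Stable* means stable on $G$. For a $p$-character it suffices to test $p$-elements.

The character $\chi$ is stable exactly when it kills $\mathrm{Foc}_G(H)$. It extends to $G$ exactly when it kills $H\cap[G,G]$. Thus (d) says that *every stable character of a subgroup of index $n$ extends*. Subtracting the restriction of a character of $G$ affects neither property.

If $\chi$ kills $H\cap N$, we write $\chi^N$ for its extension to $HN$ that kills $N$.

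**Proposition 2.1.** *Conditions* (b), (c), (d) *are equivalent.*

*Proof.* This is the reduction of [DP], [Dr] and [HKY]. Let $L/k$ be Galois with group $G$, let $K=L^H$, and put $J=\mathbb Z[G/H]/\mathbb Z$. Let $\mathrm{Sha}^2_\omega(G,J)$ be the group of classes in $H^2(G,J)$ that vanish on all cyclic subgroups. We use two standard facts ([CTS], [On], [Vo]; see [HKY, §1]).

- $H^1(k,\mathrm{Pic}\,\overline X)\cong \mathrm{Sha}^2_\omega(G,J)$.
- For global $k$, the obstruction to the norm principle is a quotient of the dual of this group. It is the whole dual if $L/k$ is unramified.

There is an exact sequence
$$\mathrm{Hom}(G,\mathbb Q/\mathbb Z)\to \mathrm{Hom}(H,\mathbb Q/\mathbb Z)\to H^2(G,J)\to H^3(G,\mathbb Z).$$
By Shapiro's lemma, the image of $\chi$ vanishes on a cyclic subgroup $Z$ if and only if some character of $Z$ agrees with $\chi_\alpha$ on $Z_\alpha$ for all $\alpha$. It suffices to consider $Z$ of prime power order, and then the $Z_\alpha$ form a chain. So the image of $\chi$ lies in $\mathrm{Sha}^2_\omega(G,J)$ if and only if $\chi$ is stable.

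Assume (d), and let $\widetilde G$ be a Schur cover of $G$. Inflation to $\widetilde G$ kills $H^3(G,\mathbb Z)$. It is injective on $H^2(G,J)$, because $J$ is torsion-free. An element of $\mathrm{Sha}^2_\omega(G,J)$ therefore inflates to the image of a stable character of the preimage of $H$. That character extends, so the element is zero. This proves (c), and (c) implies (b).

If (d) fails for $(G,H)$, then $\mathrm{Sha}^2_\omega(G,J)\neq0$. By [Fr], $G$ is the Galois group of an unramified extension of number fields. So (b) fails. ∎

**Proposition 2.2.** *If $n$ has a critical divisor, then* (d) *fails.*

*Proof.* A counterexample $(G,H)$ gives a counterexample $(G\times\mathbb Z/m,\,H\times 0)$ for every $m$. So we may assume that $n$ is critical. In each case we find $H\le[G,G]$ of index $n$ with a nonzero stable character.

(C1) Take $G$ nonabelian of order $p^3$ and $H=Z(G)$.

(C2) Following Oki, take $G=\mathbb F_p^2\rtimes\langle c\rangle$, where $c\in SL_2(p)$ has order $\ell$. Let $H$ be a line not fixed by $c$. Distinct elements of $H$ are not conjugate, so all characters of $H$ are stable.

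(C3) Take $G=SL_2(q)$, which is perfect, and let $H$ be the stabilizer of a line. Let $\chi(h)$ be the quadratic character of the eigenvalue of $h$ on that line. The two eigenvalues of $h$ are mutually inverse, so $\chi$ is stable. (The cases $q=5,9,13$ appear in [HKY, Table 1].)

(C4) Take $q=4^a$ and $G=SU_3(q)$, which is perfect. Let $H$ be the stabilizer of one of the $q^3+1$ isotropic lines. The eigenvalue $u$ of $h\in H$ on this line ranges over $\mathbb F_{q^2}^\times$. So $h\mapsto u^{q-1}$ defines a character of order $q+1$. If $h$ fixes a second isotropic line, with eigenvalue $v$, then $uv^q=1$, because the two lines are not orthogonal. Hence $u^{q-1}=v^{q-q^2}=v^{q-1}$, and the character is stable. ∎

It remains to prove that (a) implies (d). We often use the fact that a $p$-group acting on a set of size prime to $p$ has a fixed point. We also need a relative form of the focal subgroup theorem.

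**Lemma 2.3.** *Let $K\le G$ have index $m$ prime to $p$, and let $N\trianglelefteq G$. If a $p$-character $\mu$ of $K$ is stable on $N$, then some $p$-character of $G$ agrees with $\mu$ on $K\cap N$.*

*Proof.* For $x\in K\cap N$, the transfer satisfies $\mu(\mathrm{Ver}\,x)=\sum_\alpha\mu_\alpha(x^{m_\alpha})$. Here $\alpha$ runs over representatives of the $\langle x\rangle$-orbits on $G/K$, and $m_\alpha$ is the orbit length. By stability the sum is $m\mu(x)$. Take $m^{-1}\mu\circ\mathrm{Ver}$. ∎

## 3. Subgroups of admissible index in simple groups

Call a positive integer **admissible** if it has no critical divisor and is prime to $3$. By (C1) and (C2), the only other integer without a critical divisor is $3$.

Admissible integers are squarefree, and their divisors are admissible. For a prime power $q$, an admissible integer is not divisible by any of
$$q+1\ \ (q\text{ odd}),\qquad q^3+1,\qquad (q+1)(q^2+q+1).\tag{3.1}$$
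Indeed, each of these is divisible by $3$, by $4$, or by a number of type (C3) or (C4). In particular, $10$ and $14$ are not admissible.

We write $L_d(q)=PSL_d(q)$ and $U_d(q)=PSU_d(q)$. We use the following part of [LS, Theorem 1 and Tables 1–4].

**Theorem 3.1 (Li–Seress).** *A primitive group of squarefree degree $f$ is either contained in $AGL_1(f)$ with $f$ prime, or almost simple. In the latter case let $T$ be its socle and $R$ a point stabilizer in $T$. Up to isomorphisms between simple groups, one of the following holds.*

- *$T=\mathrm{Alt}_m$ acts on $k$-subsets, or on partitions into two halves with $m/2\in\{3,4,6,9,10,12,36\}$, or $m\le8$ and $3\mid f$.*
- *$T$ and $f$ are among $M_{11}$ $(11,55,66,165)$, $M_{12}$ $(66)$, $M_{22}$ $(22,77,231,330)$, $M_{23}$ $(23,253,506,1771)$, $M_{24}$ $(759,1771,3795)$, $J_1$ $(266,1045,1463,2926)$.*
- *$T=L_2(r)$ with $r\ge5$ prime, $r\mid f$, and $f\mid r(r^2-1)$.*
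- *$T=L_2(r^2)$ with $r$ an odd prime, $R=PGL_2(r)$, and $f=r(r^2+1)/2$.*
- *$T$ is of Lie type and $R$ is parabolic.*

Now suppose that $f$ is admissible. The partition degrees for $m/2=3,6,9,10,12,36$ are divisible by $10,3,10,26,14,74$ respectively, so they are excluded. So are the sporadic degrees divisible by $3,14,55$ or $253$. For $L_2(r)$, condition (C2) forces $f\le2r$, which leaves only $f=r\in\{5,7,11\}$.

Identify $\mathrm{Alt}_5=L_2(4)$, $L_2(7)=L_3(2)$ and $\mathrm{Alt}_8=L_4(2)$. Then three types remain, and the type depends only on $T$.

- **Type (A).** $T=\mathrm{Alt}_m$ with $m\ge7$, $m\ne8$, acting on $k$-subsets.
- **Type (S).** $(T,R)$ is one of $(M_{11},M_{10})$, $(M_{22},L_3(4))$, $(M_{22},2^4{:}\mathrm{Alt}_6)$, $(M_{23},M_{22})$, $(J_1,2\times\mathrm{Alt}_5)$, $(L_2(11),\mathrm{Alt}_5)$, $(L_2(r^2),PGL_2(r))$ with $r\ge5$. The degrees are $11,22,77,23,1463,11,r(r^2+1)/2$.
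- **Type (L).** $T$ is of Lie type and $R$ is parabolic.

In particular, suppose that $T$ is given as a group of Lie type in characteristic $r$, and $R$ is not parabolic for that structure. Then $r\geq5$, $T=L_2(q)$, and $(q,R)$ is one of the **exceptional pairs**
$$(5,\mathrm{Alt}_4),\quad(7,\mathrm{Sym}_4),\quad(11,\mathrm{Alt}_5),\quad(r^2,PGL_2(r)).$$
Let $\widetilde R$ be the preimage of $R$ in $SL_2(q)$. If $q=11$, then $\widetilde R$ is perfect. Otherwise its abelianization is a $\{2,3\}$-group, and $2[T:R]$ is not admissible.

**Lemma 3.2.**

(a) *For an exceptional pair, no proper subgroup of $\widetilde R$ has admissible index in $SL_2(q)$.*

(b) *In type* (S), *the proper subgroups of admissible index in $T$ are the listed groups $R$ and $\mathrm{Alt}_6<M_{10}$.*

(c) *Two proper subgroups of admissible index in a nonabelian simple group never have coprime indices.*

*Proof.* (a) The prime $r$ divides $[T:R]$, and every other prime dividing $|\widetilde R|$ divides $r^2-1$. By (C2), the subgroup would have index $2$ in $\widetilde R$. The preceding remarks exclude this.

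(b) Use (a) for $L_2(q)$. In the other cases, any further proper subgroup of $R$ has index in $T$ divisible by a square or by $3$, $14$, $55$ or $253$.

(c) In type (S) the indices share a prime. In the other types, coprime indices would give $T=R_1R_2$ with $R_1,R_2$ maximal of admissible index. But the stabilizer of a subset, or of a vertex of the building, is not transitive on the subsets or vertices of any one type. Some of them are incident with it and some are not. ∎

In a classical group, $P_1$ denotes the stabilizer of a singular point. The *blocks* of a parabolic subgroup of $L_d(q)$ are its diagonal blocks.

**Lemma 3.3.** *Let $T$ have type* (L) *over $\mathbb F_q$, and let $P$ be a proper parabolic subgroup of admissible index. One of the following holds.*

(i) *$T=L_d(q)$, and $P$ has at most two blocks of size $1$. If $q$ is odd, then $P$ has at most one block of size $1$ and at most one of size $2$; in particular $d\geq 3$.*

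(ii) *$q\ge4$ is even, and $T=Sz(q)$ or $T=Sp_{2m}(q)$ with $m\ge2$.*

(iii) *$q\ge4$ is even, $T=U_d(q)$ with $d\ge4$, $P=P_1$, and $q+1\mid[T:P]$.*

(iv) *$q$ is even, and $T=\Omega^\pm_{2m}(q)\neq\Omega_8^+(q)$ with $m\ge4$. If $P\ne P_1$, then $q+1\mid [T:P]$, and so $q\ge4$.*

*If $T$ has rank at least $2$, then $P$ is not a Borel subgroup.*

*Proof.* We apply (3.1). In an exceptional group other than $Sz(q)$, the order formulas show that every maximal parabolic subgroup has index divisible by $q^3+1$, with one exception. The exception is Levi type $D_5$ in $E_6(q)$, where the index is divisible by $(q^2+q+1)^2$.

In $L_d(q)$, two blocks of size $1$ contribute a factor $q+1$ to the index. Three such blocks contribute $(q+1)(q^2+q+1)$, and two blocks of size $2$ contribute $q^2+1$.

In a unitary space the number of totally singular $k$-spaces is divisible by $(q+1)^k$. In dimension $3$ it equals $q^3+1$.

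In the other classical groups, the stabilizer of a totally singular $k$-space has index divisible by $\prod_{i=0}^{k-1}(q^{c-i}+1)$, with any factor $q^0+1$ omitted. Here $c=m-1$ for $\Omega_{2m}^+$, and $c=m$ for $Sp_{2m}$, $\Omega_{2m+1}$ and $\Omega^-_{2m}$. This excludes odd $q$ and $\Omega_8^+(q)$, and gives a factor $q+1$ when $k\ge2$. For $Sp_{2m}(2)$, note also that $[T:P_1]=4^m-1$ is divisible by $3$.

Finally, in the symplectic and orthogonal cases a Borel subgroup has index divisible by $(q+1)^2$. ∎

Let $I(T)$ be the group of inner-diagonal automorphisms in type (L), and put $I(T)=T$ in the other types. The known outer automorphism groups of the groups above give
$$I(T)/T\text{ is cyclic, and }\mathrm{Aut}(T)/I(T)\text{ is abelian.}\tag{3.2}$$
The order of $I(T)/T$ in type (L) is $\gcd(d,q-1)$ for $L_d(q)$, $\gcd(d,q+1)$ for $U_d(q)$, and $1$ otherwise.

For a parabolic subgroup $P$ in characteristic $r$, write $P^\circ=O^{r'}(P)$. The group $P/P^\circ$ is a quotient of a Cartan subgroup, so it is abelian.

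**Lemma 3.4.** *Let $T$ have type* (L) *in characteristic $r$, and let $T\le D\le I(T)$. Let $S<D$ have admissible index, with $D=TS$. Let $P$ be minimal among the parabolic subgroups of $D$ containing $S$. Put $Q=O_r(P)$, $S^\circ=S\cap P^\circ$ and $e=[P^\circ:S^\circ]$. Then $P\neq D$, and one of the following holds.*

1. *$P^\circ\le SQ$ and $e\in\{1,r\}$.*
2. *$T=L_d(2)$ and $[P:S]=e=2$.*
3. *$T=L_d(q)$, $r\ge5$ and $Q\le S$. The group $S^\circ/Q$ is obtained from $P^\circ/Q$ by replacing its unique factor $SL_2(q)$ by $\widetilde R$, for an exceptional pair $(q,R)$. Here $e=r$, or $q=r^2$ and $e=r(q+1)/2$.*

*If $p\ne r$ is prime and $\mathrm{lcm}(p,[D:S])$ is admissible, then $S^\circ$ has no nonzero $p$-character.*

*Proof.* A maximal subgroup of $D$ containing $S$ is core-free of admissible index, so it is parabolic. Hence $P\ne D$.

Put $\overline S=SQ/Q$. The group $P^\circ/Q$ is a central product of groups $Y$ of Lie type, each normal in $P/Q$. By Lemma 3.3, each $Y$ is quasisimple, or $SL_2(3)$, or $SL_2(2)$. The last occurs only for $T=L_d(2)$. Each index $[Y:Y\cap\overline S]$ is admissible. So $\overline S$ contains every factor $SL_2(3)$, and the subgroup of order $3$ in every factor $SL_2(2)$.

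Suppose that a quasisimple factor $Y$ is not contained in $\overline S$. Let $\pi:P/Q\to\mathrm{Aut}(Y/Z(Y))$ be conjugation. If $\pi(\overline S)\ge\pi(Y)$, then $Y\cap\overline S$ is central in $Y$. Its index is then divisible by $4$, which is impossible. So $\pi(\overline S)$ lies in a core-free maximal subgroup of $\pi(\overline SY)$, of admissible index.

This maximal subgroup is not parabolic, by the minimality of $P$. So it comes from an exceptional pair. By Lemma 3.3, $T=L_d(q)$ and $Y$ is the unique factor $SL_2(q)$. Lemma 3.2(a) gives $Y\cap\overline S=\widetilde R$. Since $r^2\nmid[D:S]$, we have $Q\le S$. This is case 3.

Otherwise $e$ is a power of $r$, and case 1 or 2 holds.

For the last assertion, consider $S^\circ Q/Q$. In case 1 it is generated by $r$-elements. In case 2 its abelianization is a $\{2,3\}$-group, and $p\ne2,3$. In case 3 use the properties of $\widetilde R$ stated before Lemma 3.2. ∎

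## 4. Characters of these subgroups

In type (L), given a Cartan subgroup $C\le P$ of $T$, choose simple roots of the relative root system so that $P$ is standard. Let $\Delta_P$ be the set of simple roots in its Levi subgroup. Write $X_\gamma$ for a root subgroup, $s_\gamma$ for the corresponding reflection, and $C_\gamma=C\cap\langle X_\gamma,X_{-\gamma}\rangle$.

The groups $C_\gamma$, for $\gamma$ simple, generate $C$. Those with $\gamma\in\Delta_P$ lie in $P^\circ$. If $P$ has admissible index and $\gamma\notin\Delta_P$, then $\langle X_\gamma,X_{-\gamma}\rangle$ has type $SL_2$ or $Sz$, by Lemma 3.3. In that case $C_\gamma$ is cyclic and $s_\gamma$ inverts it.

**Proposition 4.1.** *Let $T$ be nonabelian simple, let $S<T$, and suppose that $\mathrm{lcm}(p,[T:S])$ is admissible. Let $\mu\ne0$ be a $p$-character of $S$. Then there are $T$-conjugate $p$-elements $x,y\in S$ such that:*

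- *$\mu(x)\ne\mu(y)$;*
- *$x$ fixes at least two points in every primitive group of admissible degree with socle $T$.*

*If $p$ is odd, then $T$ has type* (L) *in characteristic $r\ne p$, and one can take $y=x^{-1}$.*

*Proof.* Note that $p\neq3$.

**Type (S).** By Lemma 3.2(b), the only possibility is $T=M_{11}$, $S=M_{10}$, $p=2$. The elements of order $4$ in $M_{11}$ form one class and fix three of the eleven points. They occur in $M_{10}$ both inside and outside $\mathrm{Alt}_6$.

**Type (A).** Let $\Gamma_i$ be the orbits of $S$ on the $m$ letters, and let $S_i$ be the group induced on $\Gamma_i$. The index of $S_i$ in $S_i\mathrm{Alt}(\Gamma_i)$ divides $[T:S]$. By the list in Section 3, and directly when $|\Gamma_i|\le4$, there are two possibilities:

- $S_i\ge\mathrm{Alt}(\Gamma_i)$;
- $|\Gamma_i|=8$, $S_i\le\mathrm{Sym}_4\wr\mathrm{Sym}_2$, and $35\mid[T:S]$.

So $S$ has no composition factor of prime order at least $5$. Thus $p=2$, which excludes the second possibility.

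The group $S$ contains a Sylow $3$-subgroup of $Y=T\cap\prod\mathrm{Sym}(\Gamma_i)$. It therefore contains a $3$-cycle on each orbit of size at least $3$, and hence contains $Y_0=\prod\mathrm{Alt}(\Gamma_i)$. Since $Y_0$ is generated by $3$-cycles, $\mu$ kills it.

Now $Y/Y_0$ is a space of even-weight vectors over $\mathbb F_2$, and $S/Y_0$ has index at most $2$ in it. Any such subspace is spanned by vectors of weight $2$. So $\mu(x)\ne0$ for some double transposition $x\in S$. Some $\Gamma_i$ has size at least $5$, since $10$ is not admissible. Take for $y$ a double transposition in $Y_0$. As $m\ge7$, the element $x$ fixes at least two $k$-subsets for every $0<k<m$.

**Type (L), $p\ne r$.** Apply Lemma 3.4 with $D=T$. The character $\mu$ kills $S^\circ$, so it extends to a character of $SP^\circ$ killing $P^\circ$. In particular $p$ divides $|P/P^\circ|$.

If $p\mid e$, we are in case 3, with $p$ odd and $p\mid q+1$. This is impossible, since $|P/P^\circ|$ then divides a power of $q-1$. So $p\nmid e$, and every $p$-element of $SP^\circ$ is $SP^\circ$-conjugate into $S$. We may therefore assume that $P^\circ\le S$. We shall find $x$ in $C$. It then fixes at least two points in every parabolic action.

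Suppose that $p=2$. Then $T=L_d(q)$ with $q$ odd, and we work in $SL_d(q)$. Block determinants identify $P/P^\circ$ with the group of tuples $(u_i)$ with $\prod u_i=1$. The Sylow $2$-subgroup of $S/P^\circ$ has index at most $2$ in that of $P/P^\circ$. So it is defined by requiring a fixed subproduct of the $u_i$ to be a square. It is therefore generated by tuples with just two nontrivial entries $u,u^{-1}$.

Thus $\mu(x)\ne0$ for a diagonal $2$-element $x\in S$ with entries $u,u^{-1},1,\dots,1$ in some order. Some block has size at least $2$, so $x$ is conjugate to an element $y\in P^\circ$, and $\mu(y)=0$.

Suppose that $p$ is odd. The kernel of a homomorphism from a product of cyclic $p$-groups to $\mathbb F_p$ is generated by elements with at most two nontrivial coordinates. Hence $\mu(z)\ne0$ for some $p$-element $z\in S\cap C_\gamma C_\delta$, with $\gamma,\delta\notin\Delta_P$. It suffices to find a real $p$-element of $C$ in $zP^\circ$.

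If $\gamma=\delta$, then $s_\gamma$ inverts $z$. If they are distinct and not adjacent, then $s_\gamma s_\delta$ does. If they are adjacent, Lemma 3.3 leaves three cases.

- $T$ is symplectic. Then $-1$ lies in the Weyl group, so $z$ is real.
- $T$ is orthogonal. Then $z$ is a product of rotations in three mutually orthogonal nondegenerate planes, so a product of three orthogonal reflections inverts it. Multiplying by a reflection in the orthogonal complement gives an element of $T$ that inverts $z$.
- $T$ is linear. Then $z$ has determinants $u,v,w$ on three blocks, with $uvw=1$, and determinant $1$ on the others. One of the three blocks, say the one with determinant $u$, has size at least $2$. Take the diagonal matrix with entries $v^{-1},w^{-1}$ in that block, entries $v$ and $w$ in the other two, and $1$ elsewhere. It is real and lies in $zP^\circ$.

**Type (L), $p=r$.** We first show that $T=L_d(2)$.

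Suppose that $r$ is odd, so that $r\ge5$ and $T=L_d(q)$. If $V_i$ are the blocks, then $Q/[Q,Q]=\bigoplus\mathrm{Hom}(V_{i+1},V_i)$. Each summand involves a block $V_j$ of dimension at least $2$, and $S^\circ Q/Q$ contains $SL(V_j)$ or $-1_{V_j}$. Hence $Q=[Q,S^\circ][Q,Q]$.

In case 1 of Lemma 3.4, the subgroup $Q\cap S$ has index at most $r$ in $Q$ and is normal in $S^\circ Q=P^\circ$. As $P^\circ$ is generated by $r$-elements, it centralizes $Q/(Q\cap S)$. So $Q\le S$, as also holds in case 3. Therefore $Q\le[S,S]$. But $S/Q$ has no nonzero $r$-character, a contradiction.

Suppose that $r=2$ and $q\ge4$. Then $T\ne Sz(q)$, because in that case $5$ divides $[T:P]=q^2+1$. We have $SQ=P^\circ C_1$, where $C_1=C\cap SQ$. For a simple root $\gamma\notin\Delta_P$, we have $X_\gamma\cong\mathbb F_{q'}$ with $q'\in\{q,q^2\}$, and $C$ acts on it through the full group of scalars.

If $C_1$ centralized $X_\gamma$, then $\gamma$ would have no neighbour in $\Delta_P$. We would get $q'+1\mid[T:P]$ and $q'-1\mid[P:SQ]$, and hence $3\mid[T:S]$. So $X_\gamma=[X_\gamma,C_1]$.

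For $q\ge4$ the simple root subgroups generate a Sylow $2$-subgroup [Ho, Lemma 7]. Hence $Q$ is the normal closure in $P^\circ$ of these $X_\gamma$, and $Q=[Q,SQ]$. Since $[Q:Q\cap S]\le2$, it follows that $Q\le S$ and then that $Q\le[S,S]$. As $P^\circ/Q$ is perfect and $|C|$ is odd, we get $\mu=0$, a contradiction. The same conclusion holds for $\Omega_{2m}^\pm(2)$, where $P=P_1=SQ$, the group $P/Q$ is simple, and $Q=[Q,P]$.

So $T=L_d(2)$ and $[P:S]\le2$. Since $14$ and $10$ are not admissible, $d\ge4$ and $5\mid|P|$. Hence some block has size at least $4$, and $d\ge5$. The group $S$ contains a natural subgroup $SL_4(2)$ of that block, and $\mu$ kills it.

Let $U\le P$ be the upper unitriangular group. Then $U\cap S$ is a Sylow $2$-subgroup of $S$, of index at most $2$ in $U$. It is generated by elementary transvections and products of two simple root elements. Choose such a generator $x$ with $\mu(x)\ne0$. Its nontrivial Jordan blocks have sizes $(2)$, $(2,2)$ or $(3)$. So $x$ is conjugate to an element $y$ of our $SL_4(2)$.

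Finally, $x$ preserves a decomposition $V'\oplus\langle v\rangle$ of the natural module. For $0<k<d$ it fixes a $k$-space inside $V'$ and another containing $v$. Each extends to an $x$-invariant full flag. So $x$ fixes at least two points in every parabolic action. ∎

Suppose that $T$ has type (L) over $\mathbb F_q$ and that $5\le p\mid q-1$. Let $A$ be the Sylow $p$-subgroup of a Cartan subgroup $C$. Call a homomorphism $\lambda:A\to\mathbb F_p$ **special** if it is nonzero and kills $A\cap P^\circ$, for some proper parabolic subgroup $P\ge C$ of admissible index.

**Lemma 4.2.**

(a) *A special $\lambda$ is not fixed by the Weyl group. If $T$ has rank at least $2$, neither is the line $\mathbb F_p\lambda$.*

(b) *Let $p$ be odd, let $T$ be nonabelian simple, and let $K<T$ with $p[T:K]$ admissible. Let $\lambda:K\to\mathbb F_p$ be a nonzero homomorphism. Then $T$ has type* (L), *$p\mid q-1$, and $\lambda|_A$ is special for every subgroup $A\le K$ as above.*

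*Proof.* (a) The group $A$ is generated by the groups $A_\gamma=A\cap C_\gamma$. If $\lambda(A_\gamma)\ne0$, then $s_\gamma\lambda\ne\lambda$.

In rank at least $2$, the set $\Delta_P$ is nonempty. So there are adjacent simple roots $\gamma,\delta$ with $\lambda(A_\gamma)\ne0=\lambda(A_\delta)$. We have $s_\gamma(\delta^\vee(t))=\delta^\vee(t)\gamma^\vee(t)^c$ with $c\in\{1,2\}$. Thus $s_\gamma\lambda$ is nonzero on $A_\delta$, and it is not proportional to $\lambda$.

(b) Proposition 4.1 gives type (L) and $p\ne r$. Apply Lemma 3.4 to $K$. Then $\lambda$ kills $K\cap P^\circ$, so $p$ divides $|P/P^\circ|$. Also $p\nmid[T:P]$.

In the untwisted and Suzuki cases this gives $p\mid q-1$. In the other cases it gives $p\mid q^2-1$, and Lemma 3.3 shows that $q+1\mid[T:P]$ or $|P/P^\circ|=q-1$. Again $p\mid q-1$.

Since $p\ge5$, the group $A$ centralizes no nontrivial element in the unipotent radical of a Borel subgroup containing $C$. By the Bruhat decomposition, $A$ and $C$ have the same fixed points on $T/P$. Hence $A\le K$ implies $C\le P$. Then $A$ maps onto the Sylow $p$-subgroup of $P/P^\circ$, and so $\lambda|_A$ is special. ∎

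## 5. Stability between different blocks suffices

In this section a *block* is a part of an invariant partition. Blocks may be singletons.

**Lemma 5.1.** *Let $K\le G$ with $p[G:K]$ admissible. Suppose that $G/K$ has a $G$-invariant partition into at least two blocks. Let $\mu$ be a $p$-character of $K$ such that $\mu_i=\mu_j$ on $G_i\cap G_j$ whenever $i,j$ lie in different blocks. Then $\mu$ extends to $G$.*

*Proof.* Blocks have size prime to $p$, so a $p$-element stabilizing a block fixes a point in it. Comparing with a fixed point in another block gives:

(∗) If a $p$-element $x$ stabilizes at least two blocks, then $\mu_i(x)$ is the same at all fixed points $i$ of $x$.

After coarsening the partition, we may assume that $G$ is primitive on the blocks. Let $N$ be the kernel of this action. By (∗), $\mu$ is stable on $N$. By Lemma 2.3 we may assume that $\mu$ kills $K\cap N$. The hypothesis passes to $\mu^N$, because a $p$-element stabilizing an $N$-orbit fixes a point in it. So we may assume that $N=1$.

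If $G$ is affine of prime degree on the blocks, then block stabilizers are abelian. So $\mu_i=\mu_j$ also holds within a block, and Lemma 2.3 applies.

Otherwise $G$ is almost simple, with socle $T$. By (∗) and Proposition 4.1, $\mu$ kills $K\cap T$. We claim that $\mu^T$ is stable on $G_1=G\cap I(T)$.

Consider a nontrivial element of $p$-power order in $G_1/T$ that stabilizes two $T$-orbits $a,b$ on $G/K$. It is represented by a $p$-element $g$ in a Cartan subgroup of $I(T)$. The action on blocks is parabolic, so $g$ stabilizes two distinct blocks $B_1,B_2$. As $T$ is transitive on the blocks, $|a\cap B_1|$ divides $|a|$ and $|b\cap B_2|$ divides $|b|$. So $g$ fixes points $i\in a\cap B_1$ and $j\in b\cap B_2$, and
$$\mu^T_a(g)=\mu_i(g)=\mu_j(g)=\mu^T_b(g).$$

This proves the claim. By Lemma 2.3 we may assume that $\mu^T$ kills $KT\cap G_1$. By (3.2) we have $[G,G]\le G_1$, so $\mu^T$ extends. ∎

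## 6. Proof that (a) implies (d)

The case $n=3$ follows from [Ba] and Proposition 2.1. Suppose that (d) fails for an admissible $n$, and take $n$ minimal. For some prime $p$ there is a stable $p$-character $\chi$ of a subgroup $H\le G$ of index $n$ that does not extend. Put $\Omega=G/H$. By Lemma 2.3, $p\mid n$.

### Step 0. First reductions

Let $Z$ be the kernel of $G$ on $\Omega$. Let $\Pi$ be a Sylow $p$-subgroup of $G$ containing one of $H$. Then $H\cap Z\Pi$ is normal of index $p$ in $Z\Pi$. By stability the restriction of $\chi$ to this subgroup is $Z\Pi$-invariant, so it extends to a $p$-character of $Z\Pi$.

This extension is stable on $Z$, since $\chi|_Z$ is $G$-invariant. By Lemma 2.3, $\chi|_Z$ extends to $G$. After subtracting the extension and factoring out $Z$, we may assume that $G$ is faithful on $\Omega$.

We claim that
$$\text{every nontrivial normal subgroup of }G\text{ has orbits of length divisible by }p.\tag{6.1}$$
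Suppose that this fails for $N$. By Lemma 2.3, $\chi$ extends to a $p$-character of $HN$. This extension is stable in $G$, since a $p$-element stabilizing an $N$-orbit fixes a point in it. As $[G:HN]$ is a proper divisor of $n$, it extends to $G$. This is a contradiction.

### Step 1. The group $O=O_p(G)$ has order at most $p$

Suppose that $|O|\ge p^2$. The $O$-orbits have length $p$, so $O$ is elementary abelian. The points of an $O$-orbit $i$ have a common stabilizer $O_i$ in $O$. It is a hyperplane, and $\bigcap_iO_i=1$. In the dual space $O^*$ define the affine lines
$$\mathcal L_i=\{\theta\in O^*:\theta=\chi_\alpha\text{ on }O_i\}\qquad(\alpha\in i).$$

By stability, these lines are well defined and any two of them meet. In particular, lines with the same direction coincide. Their directions span $O^*$, and $G$ permutes the lines transitively. The number $t$ of distinct lines divides $n/p$, and $t\geq 2$.

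Pairwise intersecting lines are either concurrent or coplanar. (The special role of dimension two also appears in [BLP] and [O1].) If our lines are not concurrent, then $t\ge3$ and $\dim O^*=2$. The group $G$ then acts on their directions through $PGL_2(p)$, so $t\mid p^2-1$. As $t$ is squarefree, it has an odd prime factor $\ell$. Then $p\ell$ is a critical divisor of $n$, a contradiction.

So the lines have a unique common point $\theta$, which is $G$-invariant. The formula $\chi'(hx)=\chi(h)+\theta(x)$ defines an extension of $\chi$ to $HO$.

If $O_i\ne O_j$, then $O$ is transitive on $i\times j$. For $\alpha\in i$ and $\beta\in j$ we get $G_i\cap G_j=O(G_\alpha\cap G_\beta)$, and so $\chi'_i=\chi'_j$ on this group. Apply Lemma 5.1, grouping the $O$-orbits $i$ according to $O_i$. It shows that $\chi'$ extends to $G$, a contradiction.

### Step 2. Every nonabelian minimal normal subgroup is simple

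Suppose that $N=T_1\times\dots\times T_k$ is minimal normal, with $k\ge2$ nonabelian simple factors. We first show that only one factor acts nontrivially on each $N$-orbit.

Otherwise, say $T_1$ and $T_2$ both do. Let $S$ be the stabilizer in $T_1\times T_2$ of a point of that orbit, and let $S'$ be its projection to $T_1$. The number
$$[T_1\times T_2:S]=[T_1:S']\,[T_2:S\cap T_2]$$
divides $n$, so its two factors are coprime. By Lemma 3.2(c), $S'=T_1$. Then $S\cap T_1$ is a proper normal subgroup of $T_1$, so it is trivial. Hence $|T_1|$ divides $n$, which is impossible.

By Proposition 4.1 and stability, $\chi$ now kills $H\cap N$. Group the $N$-orbits according to the factor that acts nontrivially. If $i,j$ lie in different classes, then $N$ is transitive on $i\times j$. As in Step 1, Lemma 5.1 shows that $\chi^N$ extends, a contradiction.

### Step 3. The socle

Let $T_1,\dots,T_s$ be the nonabelian minimal normal subgroups of $G$. Put $E=\prod T_i$ and $M=E\times O$. By (6.1), $M$ is the socle of $G$.

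We have $C_G(M)=O$. This is clear if $O=1$. If $|O|=p$, then $H$ complements $O$ in $HO$, which has index prime to $p$. By Gaschütz's theorem, $G=O\rtimes G_0$ for some $G_0$. The subgroup $C_G(M)\cap G_0$ is normal in $G$ and meets $M$ trivially, so it is trivial.

It follows that
$$G/M\hookrightarrow\mathrm{Aut}(O)\times\prod_i\mathrm{Out}(T_i).\tag{6.2}$$
If $E=1$, then $p\nmid|H|$ and $\chi=0$. So $s\ge1$.

### Step 4. The character $\chi$ kills $H\cap E$

We first describe point stabilizers when $M$ is not simple. Write $M=\prod M_i$, where the factors are the $T_i$ together with $O$ if $O\neq1$.

Let $\Pi=\prod\Pi_i$ be a Sylow $p$-subgroup of $M$. Let $\alpha$ be any point whose $\Pi$-orbit has length $p$; every $M$-orbit contains such a point. Then $\Pi_\alpha=\ker\sum\lambda_i$ for certain homomorphisms $\lambda_i:\Pi_i\to\mathbb F_p$. Each $\lambda_i$ is nonzero by (6.1).

Since there are at least two factors, $\Pi_\alpha$ projects onto each $\Pi_i$. Hence $\Pi_i$ normalizes $S_i=(M_i)_\alpha$. Put $K_i=S_i\Pi_i$. Then $\lambda_i$ extends to $K_i$ with kernel $S_i$, and
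$$p[M_i:K_i]\ \text{ divides }n,\qquad \Big(\prod K_i\Big)_\alpha=\ker\sum\lambda_i.\tag{6.3}$$

By Proposition 4.1, $\chi_\alpha$ kills each $(T_i)_\alpha$, for every point $\alpha$. This proves the assertion if $s=1$. If $s\ge2$, take $\alpha$ as above and apply Proposition 4.1 to $(T_i,K_i,\lambda_i)$. We obtain $p$-elements $x_i\in K_i$ with $\lambda_i(x_i)=1$ such that:

- if $p$ is odd, then $x_i$ is real in $T_i$;
- if $p=2$, then $x_i$ is $T_i$-conjugate to an element of $S_i$.

For $i\ne j$, the element $x_ix_j^{-1}$ fixes $\alpha$. In the first case it is real, and in the second it is conjugate into $S_iS_j$. In both cases stability gives $\chi_\alpha(x_ix_j^{-1})=0$.

These elements and $S_1,\dots,S_s$ generate $(K_1\times\dots\times K_s)_\alpha$, which contains a Sylow $p$-subgroup of $E_\alpha$. So $\chi_\alpha$ kills $E_\alpha$.

From now on put $\psi=\chi^E$. It is a $p$-character of $HE$, and $HE$ has index prime to $p$.

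### Step 5. Reduction to rank one

In a group with a normal $p$-complement, every $p$-character of a subgroup of index prime to $p$ extends. By (3.2) and (6.2), $G/E$ is supersolvable, so it has a normal $2$-complement. Therefore $p$ is odd, and $p\ge5$.

Let $D_1$ consist of the elements of $G$ that centralize $O$ and induce an element of $I(T_i)$ on each $T_i$. Then $G/D_1$ is abelian and $D_1/E$ is nilpotent. Let $D/E$ be the Sylow $p$-subgroup of $D_1/E$.

We have $M\le D\le HE$, and $G/D$ has a normal $p$-complement. By Lemma 2.3, we reach a contradiction once we prove
$$\psi_a=\psi_b\text{ on }D\quad\text{for all }E\text{-orbits }a,b.\tag{6.4}$$

We may assume that $D\ne E$. If $M=T$ is simple, then $T=L_d(q)$ with $p\mid\gcd(d,q-1)$, or $T=U_d(q)$ with $p\mid\gcd(d,q+1)$. If $M$ is not simple, then (6.3) and Lemma 4.2(b) show that each $T_i$ has type (L) over a field $\mathbb F_{q_i}$ with $p\mid q_i-1$.

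Choose a Cartan subgroup in each $I(T_i)$. The preimage in $D$ of their product is nilpotent. Let $\widehat A$ be its Sylow $p$-subgroup, and put $A=\widehat A\cap E=\prod A_i$. Then $D=E\widehat A$. The product $W$ of the Weyl groups has representatives in $N_E(\widehat A)$.

**Claim.** *Every $E$-orbit contains a point $\alpha$ such that one of the following holds.*

(i) *$\widehat A$ fixes $\alpha$.*

(ii) *$\widehat A\alpha=A\alpha$ has length $p$, and $A_\alpha=\ker\lambda_\alpha$, where $\lambda_\alpha:A\to\mathbb F_p$ is special on each $A_i$.*

Suppose that $M$ is not simple. A Sylow $p$-subgroup of $D$ containing $\widehat A$ has an orbit of length $p$ in the given $E$-orbit. Take $\alpha$ in it. Then (6.3) and Lemma 4.2(b) give (ii).

Suppose that $M=T$ is simple. Apply Lemma 3.4 to $S=D_\alpha$, and note that $p\nmid e$. After moving $\alpha$ by an element of $T$, we may assume that $P$ contains the chosen Cartan subgroup of $D$. The $p$-group $\widehat A\cap SP^\circ$ fixes one of the $e$ points of $P^\circ\alpha$. Replace $\alpha$ by that point; this changes neither $P$ nor $SP^\circ$. Now $\widehat A_\alpha=\widehat A\cap SP^\circ$.

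Since $P=(P\cap T)S$, both $A$ and $\widehat A$ map onto the Sylow $p$-subgroup of $P/SP^\circ$. If that subgroup is trivial, (i) holds. Otherwise it has order $p$ and $p\nmid[D:P]$. Then $T$ is linear, by Lemma 3.3(iii), and (ii) holds. This proves the claim.

Choose such points $\alpha\in a$ and $\beta\in b$. The characters $\psi_a$ and $\psi_b$ kill $E$, and they agree on $G_\alpha\cap G_\beta$ by stability. So (6.4) follows from
$$\widehat A=A\,(\widehat A_\alpha\cap\widehat A_\beta).\tag{6.5}$$

This equality is clear if either point satisfies (i). It also holds if $\lambda_\alpha$ and $\lambda_\beta$ are linearly independent, for then $A$ is transitive on $\widehat A\alpha\times\widehat A\beta$. We may move $\beta$ by $N_E(\widehat A)$. So (6.5) can be arranged unless $W$ fixes the line $\mathbb F_p\lambda_\beta$.

If $s\ge2$, Lemma 4.2(a) gives an element of $W$ that changes $\lambda_\beta|_{A_1}$ and fixes $\lambda_\beta|_{A_2}\ne0$. This element moves the line. If $s=1$ and $E$ has rank at least $2$, the same lemma moves the line.

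The only remaining case is therefore that $E=T$ is $L_2(q)$ or $Sz(q)$, with $q$ even and $p\mid q-1$, and that $D=T\times O$ with $|O|=p$.

### Step 6. Rank one

For $\alpha\in\Omega$, let $K_\alpha$ be the stabilizer in $T$ of the set $O\alpha$. Define a homomorphism $\kappa_\alpha:K_\alpha\to O$ by $x\alpha=\kappa_\alpha(x)\alpha$. The orbit $D\alpha$ has length $p[T:K_\alpha]$, so $p\nmid[T:K_\alpha]$. By (6.1), $\kappa_\alpha$ is nontrivial.

The proper subgroup $K_\alpha$ has admissible index, so it lies in a Borel subgroup $B_\alpha$. This Borel subgroup is unique, because $|K_\alpha|$ is even and distinct Borel subgroups meet in a group of odd order. Since $B_\alpha/O_2(B_\alpha)$ is cyclic, $\mathrm{Hom}(B_\alpha,O)$ has order $p$, and $\kappa_\alpha$ extends uniquely to $B_\alpha$.

Let $\omega$ be the base point of $\Omega=G/H$, and put $B=B_\omega$. The group $N_G(B)$ acts on $\mathrm{Hom}(B,O)$ through a homomorphism
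$$\varepsilon:G/T\cong N_G(B)/B\to\mathbb F_p^\times.$$
The subgroup $H$ normalizes $B$ and fixes $\kappa_\omega$. So $|\varepsilon(G)|$ divides both $n$ and $p-1$. By (C1) and (C2), $\varepsilon(G)\subseteq\{\pm1\}$.

Let $a=T\omega$, and let $b$ be any $T$-orbit. It contains a point $\beta=\sigma\omega$ with $\sigma\in N_G(B)$. Then $B_\beta=B$ and $\kappa_\beta=\kappa_\omega^{\pm1}$.

Given $o\in O$, choose a $p$-element $x\in K_\omega$ with $\kappa_\omega(x)=o^{-1}$. The element $x$ is real in $T$, and $K_\beta$ contains a Sylow $p$-subgroup of $B$. Hence some $T$-conjugate $y\in K_\beta$ of $x$ satisfies $\kappa_\beta(y)=o^{-1}$.

The conjugate elements $xo$ and $yo$ fix $\omega$ and $\beta$ respectively. By stability,
$$\psi_a(o)=\chi_\omega(xo)=\chi_\beta(yo)=\psi_b(o).$$
This proves (6.4) and gives the final contradiction.

So (a) implies (d). Together with Propositions 2.1 and 2.2, this proves Theorem 1.1. ∎
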